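\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\e}{\mathrm e}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\sg}{\mathrm{sg}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Functionals preserved by cosine families]{On the functionals preserved by cosine families in $C[0,1]$, and on the growth of these families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all spaces of functionals that are preserved by a cosine family generated by a restriction of the Laplace operator in $C[0,1]$. No regularity of the functionals is assumed. We also show that a cosine family with such a generator is bounded exactly when it is a finite sum of modulated periodic functions. Finally, we prove that the norm of the family preserving the moments of orders $0$ and $\beta>0$ grows like $|t|^{1/4}$ if $\beta\ge1$, and like $|t|^{1/(2+2\beta)}$ if $\beta<1$.
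\end{abstract}

\maketitle

\section{Introduction}

Since the work of Cannon \cite{Can}, conservation laws have been used in place of boundary conditions for evolution equations on an interval. Mugnolo and Nicaise \cite{MN} developed a Hilbert space theory of heat and wave equations with conditions on moments. In the space of continuous functions, the subject begins with a theorem of Bobrowski and Mugnolo \cite{BM}. Call a strongly continuous cosine family in $C[0,1]$ a \emph{Laplace cosine family} if its generator is a restriction of $C^2[0,1]\ni f\mapsto f''$. The theorem says that exactly one such family preserves the moments
\[
F_\alpha f=\int_0^1x^\alpha f(x)\ud x
\]
of orders $0$ and $1$. Bobrowski and Gregosiewicz \cite{BG} then proved that two moments of distinct non-negative integer orders can be preserved if and only if one of the orders is zero. Together with Murat \cite{BGM}, they obtained existence and uniqueness for a class of pairs of more general functionals. Sufficient conditions for generation in $L^p$, under general boundary conditions, may be found in \cite{EK}.

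In this paper we solve the existence problem for arbitrary functionals. With a measure $\mu$ on $[0,1]$ we associate a \emph{boundary vector} in $\C^2$. It consists of the end values of the density if $\mu$ has a density of bounded variation, and of the masses of the endpoints otherwise. The main result, Theorem \ref{main}, says that a space of functionals is preserved by a Laplace cosine family if and only if it has a basis with linearly independent boundary vectors. Sufficiency is proved by Kelvin's method of images, following the scheme of \cite{Bo,BM}. Most of the work goes into necessity, where the tools are Taylor's description of invertible measures \cite{Ta} and the matrix factorization of Gohberg and Krein \cite{GK}.

The remaining sections concern large times. It is left open in \cite[Section 3]{BM} whether the family preserving $F_0$ and $F_1$ is bounded. In Section \ref{s3} we show that boundedness is a very restrictive property: a bounded Laplace cosine family decomposes into finitely many modulated periodic parts, and its frequencies lie in finitely many arithmetic progressions. In Section \ref{s4} we prove that the family $C_\beta$ preserving $F_0$ and $F_\beta$, for real $\beta>0$, satisfies
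\[
\|C_\beta(t)\|\asymp(1+|t|)^{1/(2+2\min(\beta,1))},\qquad t\in\R .
\]
Thus the family of \cite{BM} is unbounded, and its exact order of growth is $|t|^{1/4}$.

\section{Functionals-preserving cosine families: a generation theorem and its converse}\label{s2}

Scalars are complex, and functionals on $C[0,1]$ are identified with finite Borel measures on $[0,1]$. We apply them to members of $C(\R)$ as well. A family $C$ \emph{preserves} $\mu$ if $\mu(C(t)f)=\mu(f)$ for all $f$ and $t$. The letter $M$ stands for constants that may change from line to line, and $\asymp$ means that the ratio of the two sides lies between two positive constants. We put
\[
C_\R(t)f(x)=\tfrac12[f(x+t)+f(x-t)],\qquad f\in C(\R).
\]
The image of $\mu$ under $x\mapsto1-x$ is denoted by $\mu^\sharp$, and $\vec\mu$ is the row $(\mu,\mu^\sharp)$.

\begin{defn}
The \emph{boundary vector} of a measure $\mu$ on $[0,1]$ is
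\[
\partial\mu=\begin{cases}(\varphi(0+),\varphi(1-))&\text{if $\mu=\varphi\ud x$ with $\varphi$ of bounded variation},\\
(\mu\{0\},\mu\{1\})&\text{otherwise}.\end{cases}
\]
\end{defn}

Note that $\partial$ is not linear. We first settle uniqueness, by the argument of \cite{BM}.

\begin{lem}\label{dom}
Let $A$ generate a Laplace cosine family that preserves all members of a linear space $V$ of measures. Then $D(A)$ is closed and of codimension $2$ in $C^2[0,1]$, and $\dim V\le2$. If $\dim V=2$, then
\begin{equation}\label{domain}
D(A)=\{f\in C^2[0,1]:\mu(f'')=0\text{ for all }\mu\in V\}.
\end{equation}
\end{lem}

\begin{proof}
The domain is closed in $C^2[0,1]$ because $A$ is closed. For $\lambda$ in the resolvent set, $C^2[0,1]$ is the direct sum of $D(A)$ and the space of solutions of $f''=\lambda f$. If $f\in D(A)$ and $\mu\in V$, differentiating $\mu(C(t)f)$ twice at $0$ gives $\mu(f'')=0$. Since $f\mapsto f''$ maps $C^2[0,1]$ onto $C[0,1]$, independent measures give independent conditions.
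\end{proof}

In particular, $A$ has compact resolvent.

\begin{prop}\label{suff}
Suppose that $\partial\mu_1$ and $\partial\mu_2$ are linearly independent. Then each $f\in C[0,1]$ has a unique extension $Ef\in C(\R)$ such that $\mu_i(C_\R(t)Ef)$ does not depend on $t$ for $i=1,2$. With $R$ denoting restriction to $[0,1]$, the formula
\begin{equation}\label{kelvin}
C(t)=RC_\R(t)E,\qquad t\in\R,
\end{equation}
defines a Laplace cosine family preserving $\mu_1$ and $\mu_2$.
\end{prop}

\begin{proof}
\textbf{Step 1.} Let $f^\circ$ be the continuous extension of $f$ that is constant on each side of $[0,1]$. Every continuous extension is $f^\circ+w$ with $w=0$ on $[0,1]$. It is described by the continuous column $g(t)=(w(-t),w(1+t))^{\mathsf T}$, $t\ge0$, subject only to $g(0)=0$. The requirement on the extension reads
\begin{equation}\label{volt}
(\vec\mu_i*g)(t)=r_i(t):=2\mu_i(f-C_\R(t)f^\circ),\qquad t\ge0 .
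\end{equation}
Suppose that $\mu_i=\varphi\ud x$ with $\varphi$ of bounded variation, and extend $\varphi$ by zero to $\R$. Both sides of \eqref{volt} are then continuously differentiable and vanish at $0$. Hence \eqref{volt} is equivalent to
\[
((\mathrm d\varphi,\mathrm d\varphi^\sharp)*g)(t)=\int[f^\circ(x+t)-f^\circ(x-t)]\ud\varphi(x),
\]
where $\varphi^\sharp(x)=\varphi(1-x)$. The row $(\mathrm d\varphi,\mathrm d\varphi^\sharp)$ has the atom $\partial\mu_i$ at $0$.

In all cases we obtain a system $m*g=r$. Here $m$ is a matrix of measures on $[0,1]$ whose atom $m_0$ at $0$ has rows $\partial\mu_1,\partial\mu_2$. The function $r$ is continuous, $r(0)=0$ and $\sup|r|\le M\|f\|$. Write the system as $g=m_0^{-1}r+n*g$, where $n$ has no atom at $0$. For large $\lambda$ we have $\int\e^{-\lambda x}|n|(\mathrm dx)<\frac12$. For every $T$, the right-hand side is then a contraction of $\{g\in C([0,T],\C^2):g(0)=0\}$ in the norm $\sup\e^{-\lambda t}|g(t)|$. So $Ef$ exists and is unique, and $E:C[0,1]\to C(\R)$ is linear and continuous.

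\textbf{Step 2.} The operators \eqref{kelvin} are bounded, depend strongly continuously on $t$, and preserve $\mu_1,\mu_2$. By the cosine equation for $C_\R$, the numbers $\mu_i(C_\R(t)C_\R(s)Ef)$ do not depend on $t$. Uniqueness gives $EC(s)=C_\R(s)E$, and the cosine equation for $C$ follows. Let $A$ be the generator and $f\in D(A)$. On compact subsets of $(0,1)$ and for small $t$, the function $2t^{-2}(C(t)f-f)$ is the second difference quotient of $f$. Thus $f''=Af$ in the sense of distributions, and so $f\in C^2[0,1]$.
\end{proof}

The converse requires some preparation. Let $\M$ be the Banach algebra of transforms $X(s)=\int\e^{-sx}\nu(\mathrm dx)$, $s\in i\R$, of finite measures on $\R$, with $\|X\|=\|\nu\|$. Absolutely continuous measures give a closed ideal $\LL$. The quotient seminorm $\|X\|_\sg$ is the norm of the singular part of $\nu$, atoms included; it is submultiplicative. For matrices we add the norms of the entries.

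Measures on $[0,\infty)$ and on $(-\infty,0]$ give subalgebras $\M_+$ and $\M_-$, whose members extend to $\Re s\ge0$ and $\Re s\le0$, respectively. For $X\in\M_+$ and $a\ge0$, the function $\tau_aX=X(\cdot+a)$ is the transform of $\e^{-ax}\nu(\mathrm dx)$. Therefore $\tau_a$ increases neither $\|\cdot\|$ nor $\|\cdot\|_\sg$, and
\begin{equation}\label{shift}
\lim_{a\to\infty}\|\tau_aX-\nu\{0\}\|=0,\qquad\int_0^\infty\|\tau_aX'\|\ud a\le\|X\|.
\end{equation}
With $\eta(s)=(s-1)/(s+1)$, the two classical theorems we need are as follows.
\begin{itemize}
\item[(T)] (Taylor \cite{Ta}.) Every invertible element of $\M$ has the form $\eta^n\e^{-hs}\exp Y$ with $n\in\Z$, $h\in\R$ and $Y\in\M$. Splitting $Y$, as in \cite{DT}, we may write it as $\e^{-hs}u_+^{-1}\eta^nu_-$ with $u_\pm$ invertible in $\M_\pm$.
\item[(GK)] (Gohberg and Krein \cite{GK}.) A square matrix over $\C+\LL$ whose determinant is bounded away from zero on $i\R$ has the form $U_+^{-1}DU_-$. Here $U_\pm$ are invertible matrices over $\M_\pm$, and $D$ is diagonal with integer powers of $\eta$ on the diagonal.
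\end{itemize}

\begin{lem}\label{liou}
Let $H$ be a square matrix function, continuous and invertible for $\Re s\ge0$ and holomorphic for $\Re s>0$, with $H$ and $H^{-1}$ of polynomial growth. Suppose that $H(s)^{-1}H(-s)=\e^{-hs}U_+^{-1}DU_-$ on $i\R$, where $h\in\R$ and $U_\pm,D$ are as in {\rm(GK)}. Then $HU_+^{-1}$ is rational.
\end{lem}

\begin{proof}
The functions $\e^{-hs}HU_+^{-1}D$ on $\Re s\ge0$ and $H(-s)U_-(s)^{-1}$ on $\Re s\le0$ agree on $i\R$. They define a meromorphic function which has finitely many poles, as does its inverse. Depending on the sign of $h$, either this function or its inverse has polynomial growth at infinity. Hence both are rational. Their behavior on the positive half-axis now forces $h=0$.
\end{proof}

Let $C$ be any Laplace cosine family, with generator $A$ and $\|C(t)\|\le M\e^{\kappa|t|}$, $\kappa\ge0$. By Lemma \ref{dom}, $D(A)$ is the kernel of a bounded linear map $\Phi:C^2[0,1]\to\C^2$. Define a row of functions and a $2\times2$ matrix by
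\[
e_s(x)=(\e^{-sx},\e^{-s(1-x)}),\qquad N(s)=\Phi e_s .
\]
For $z\ne0$, $N(z)$ is singular exactly when $z^2$ is an eigenvalue of $A$. For $\Re z>\kappa$, the entries of $e_w-e_zN(z)^{-1}N(w)$ belong to $D(A)$, and $z^2-A$ maps this row to $(z^2-w^2)e_w$. Since $z(z^2-A)^{-1}$ is the Laplace transform of $C$ (see \cite[Section 3.14]{ABHN}), we obtain
\begin{equation}\label{key}
e_zN(z)^{-1}N(w)=e_w-\frac{z^2-w^2}{z}\int_0^\infty\e^{-zt}C(t)e_w\ud t,\qquad\Re z>\kappa,\ w\in\C .
\end{equation}

\begin{prop}\label{fact}
In some right half-plane, $N=PU$. Here $P$ is a rational matrix with $P(s)^{-1}=O(1/s)$ at infinity, and $U$ is the absolutely convergent Laplace transform of a matrix measure on $[0,\infty)$ whose atom $U_0$ at $0$ is invertible.
\end{prop}

\begin{proof}
We would like to apply (GK), but the measures that arise may have singular parts. Steps 2--4 remove them.

\textbf{Step 1.} Assume $\kappa\ge1$ and put $\sigma=2\kappa$. The matrix with rows $e_s(0)$ and $e_s(1)$ is $\Theta(s)=I+\e^{-s}J$, where $J$ exchanges the coordinates. For $\Re s>0$ its inverse is $\sum_{n\ge0}(-\e^{-s}J)^n$. Let $G=N\Theta^{-1}$. Evaluating \eqref{key} at $0$ and $1$, and multiplying by $\Theta(w)^{-1}$, we get for $\Re z,\Re w>\kappa$
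\begin{equation}\label{G}
G(z)^{-1}G(w)=I-\frac{z^2-w^2}{z}K(z,w),\quad K(z,w)=\int_0^\infty\!\!\int\e^{-zt-wx}k_t(\mathrm dx)\ud t .
\end{equation}
The $k_t$ are matrix measures on $[0,\infty)$, weak$^*$ continuous in $t$, with $\int\e^{-x}|k_t|(\mathrm dx)\le M\e^{\kappa t}$. In particular,
\begin{equation}\label{k}
\int_0^\infty\!\!\int\e^{-at-\sigma x}|k_t|(\mathrm dx)\ud t\le M/a,\qquad a\ge\sigma .
\end{equation}
Put $H(s)=G(s+\sigma)$ for $\Re s\ge0$. It has polynomial growth because $\Phi$ is bounded, and so has $H^{-1}$, by \eqref{G} with $w=\sigma$. For $c\ge0$ and $a=\sigma+c$, \eqref{G} gives
\begin{align*}
\Lambda(s)&:=H(s)^{-1}H'(s)=2K(s+\sigma,s+\sigma),\\
W_c(s)&:=H(s+c)^{-1}H(s)=I-c\Big(2-\frac c{s+a}\Big)K(s+a,s+\sigma),\\
\rho_c(s)&:=H(c+s)^{-1}H(c-s)=I-4a\Big(1-\frac a{s+a}\Big)K(a+s,a-s),
\end{align*}
the last line for $s\in i\R$. The factors $K$ are transforms of images of weighted versions of $k_t(\mathrm dx)\ud t$, under $(t,x)\mapsto t+x$ in the first two lines and under $(t,x)\mapsto t-x$ in the third. Also, $1/(s+a)$ belongs to $\LL\cap\M_+$ and has norm $1/a$. So \eqref{k} has the following consequences.
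\begin{itemize}
\item[(a)] $\Lambda$ is a matrix over $\M_+$ with no atom at $0$; hence $\|\tau_c\Lambda\|\to0$ as $c\to\infty$.
\item[(b)] $W_c$ is a matrix over $\M_+$, and $\sup_c\|W_c\|<\infty$.
\item[(c)] $\rho_c$ is a matrix over $\M$, norm continuous and bounded in $c$. For $\delta>0$, the variation of its singular part outside $(-\delta,\delta)$ is at most $Ma\e^{-c\delta}$.
\end{itemize}
For the last claim, note that $|t-x|\ge\delta$ implies $t+x\ge\delta$.

\textbf{Step 2.} Since $\rho_0(s)\rho_0(-s)=I$, the function $\det\rho_0$ is invertible in $\M$. By (T) and Lemma \ref{liou}, $\det H=pu$, where $u$ is invertible in $\M_+$ and $p$ is rational. Clearly $p$ has no zeros or poles in $\Re s\ge0$. Partial fractions show that $\tau_cp/p\in1+(\LL\cap\M_+)$. Therefore
\[
W_c^{-1}=\frac{\tau_cp}{p}\,\frac{\tau_cu}{u}\operatorname{adj}W_c
\]
is a matrix over $\M_+$, and $\|W_c^{-1}\|_\sg\le\|u\|\,\|u^{-1}\|\,\|W_c\|\le M$ for all $c$.

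\textbf{Step 3.} Differentiating the definition of $W_c$ gives
\[
\Lambda=W_c^{-1}\big(W_c'+(\tau_c\Lambda)W_c\big).
\]
We apply $\tau_a$ and integrate over $0<a<T$. By Step 2, (b) and \eqref{shift},
\[
\int_0^T\|\tau_a\Lambda\|_\sg\ud a\le M(1+T\|\tau_c\Lambda\|),
\]
with $M$ independent of $c$ and $T$. Let first $c\to\infty$ and then $T\to\infty$. Denoting by $\Lambda_0$ the singular part of $\Lambda$, we obtain
\[
j:=\int_0^\infty\|\tau_a\Lambda_0\|\ud a<\infty .
\]

\textbf{Step 4.} Define matrices over $\M_+$ by
\begin{align*}
Y&=I+\sum_{n\ge1}\int_{0<a_1<\dots<a_n}(\tau_{a_1}\Lambda_0)\cdots(\tau_{a_n}\Lambda_0)\ud a,\\
Z&=I+\sum_{n\ge1}(-1)^n\int_{0<a_1<\dots<a_n}(\tau_{a_n}\Lambda_0)\cdots(\tau_{a_1}\Lambda_0)\ud a .
\end{align*}
The $n$th terms have norms at most $j^n/n!$. The same estimate shows that $\tau_cY$ and $\tau_cZ$ tend to $I$ in norm as $c\to\infty$. We have $Y=I+\int_0^\infty\tau_a(\Lambda_0Y)\ud a$, so $Y'=-\Lambda_0Y$. Similarly $Z'=Z\Lambda_0$. Thus $ZY$ is constant, and $Z=Y^{-1}$.

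Let $\tilde H=HY$. Then $L:=\tilde H^{-1}\tilde H'=Z(\Lambda-\Lambda_0)Y$ is a matrix over $\LL\cap\M_+$. The functions
\[
\tilde\rho_c(s):=\tilde H(c+s)^{-1}\tilde H(c-s)=Z(c+s)\rho_c(s)Y(c-s),\qquad s\in i\R,
\]
satisfy
\[
\partial_c\tilde\rho_c(s)=-L(c+s)\tilde\rho_c(s)+\tilde\rho_c(s)L(c-s).
\]
The right-hand side is a matrix over $\LL$, norm continuous in $c\ge0$. Hence the singular part of $\tilde\rho_c$ does not depend on $c$. As $c\to\infty$ we have $\|\tilde\rho_c-\rho_c\|\to0$, so by (c) this singular part is carried by $\{0\}$. In other words, $\tilde\rho_0$ is a matrix over $\C+\LL$.

\textbf{Step 5.} The determinant of $\tilde\rho_0$ is bounded away from zero, because $\tilde\rho_0(s)\tilde\rho_0(-s)=I$. By (GK) and Lemma \ref{liou}, $\tilde HU_+^{-1}$ is rational for an invertible matrix $U_+$ over $\M_+$. So $N=PU$, with $P$ rational and $U(s)=(U_+Z)(s-\sigma)\Theta(s)$. This $U$ has the required form. Finally, let $z\to+\infty$ in \eqref{key} with $w=\sigma$. By strong continuity of $C$, the right-hand side tends to $0$. Evaluating at the endpoints gives $N(z)^{-1}\to0$. Since $U(z)\to U_0$, the rational matrix $P^{-1}$ vanishes at infinity.
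\end{proof}

\begin{thm}\label{main}
Let $V\neq\{0\}$ be a linear space of bounded functionals on $C[0,1]$. The following are equivalent.
\begin{itemize}
\item[(i)] Some Laplace cosine family preserves all members of $V$.
\item[(ii)] $V$ has a basis whose boundary vectors are linearly independent.
\end{itemize}
If these conditions hold and $\dim V=2$, the family is unique. It is given by \eqref{kelvin}, and the domain of its generator is \eqref{domain}.
\end{thm}

\begin{proof}
Proposition \ref{suff} shows that (ii) implies (i); if $\dim V=1$, we first adjoin $\delta_0$ or $\delta_1$ to the basis. The final assertions follow from Lemma \ref{dom}.

Assume (i), and let $\mu_1,\dots,\mu_d$, $d\le2$, be a basis of $V$. We may choose $\Phi$ with $\Phi_if=\mu_i(f'')$ for $i\le d$. Put $B=s^{-2}P$, with $P$ from Proposition \ref{fact}. For $i\le d$, the $i$th row of $BU$ is the Laplace transform of $\vec\mu_i$. Since $N(s)=O(s^2)$ as $s\to+\infty$, we have
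\[
B(s)=B_0+s^{-1}B_1+O(s^{-2}),\qquad B(s)^{-1}=O(s).
\]
After a change of basis in $V$, we may assume that, for some $0\le r\le d$, the rows $1,\dots,r$ of $B_0$ are independent and the rows $r+1,\dots,d$ vanish.

If $i\le r$, the atom of $\vec\mu_i$ at $0$ is the $i$th row of $B_0U_0$. It is not zero, so it equals $\partial\mu_i$. If $r<i\le d$, the $i$th row of $sB$ is rational and bounded at infinity. Hence the $i$th row of $sBU$ is the Laplace transform of a row $\nu$ of locally finite measures on $[0,\infty)$. It follows that $\vec\mu_i$ has the density $x\mapsto\nu[0,x]$, which is of bounded variation on $[0,1]$. So $\partial\mu_i=\nu\{0\}$ is the $i$th row of $B_1U_0$.

A linear relation between the $\partial\mu_i$ therefore reads $vB_0+v'B_1=0$, with rows $v$ and $v'$ supported in $\{1,\dots,r\}$ and $\{r+1,\dots,d\}$, respectively. As $v'B_0=0$, it gives $(v+sv')B(s)=O(1/s)$. Multiplying by $B(s)^{-1}$, we see that $v+sv'$ is bounded. Hence $v'=0$, and then $v=0$.
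\end{proof}

For example, a functional $f\mapsto\int_0^1\varphi f\ud x$ with $0\ne\varphi\in L^1(0,1)$ can be preserved exactly when $\varphi$ agrees almost everywhere with a function of bounded variation that has a non-zero limit at one endpoint at least. For moments we obtain the following extension of \cite{BG}.

\begin{cor}\label{mom}
Let $-1<\alpha<\beta$ be real. A Laplace cosine family preserving $F_\alpha$ and $F_\beta$ exists if and only if $\alpha=0$.
\end{cor}

\begin{proof}
If $\alpha=0$, the boundary vectors are $(1,1)$ and $(0,1)$. If $\alpha>0$, the boundary vector of every member of the span has first coordinate $0$. If $\alpha<0$, every basis of the span contains a measure with an unbounded density, and its boundary vector is $0$.
\end{proof}

\section{Decomposition of bounded families}\label{s3}

The family preserving $\delta_0$ and $\delta_1$ fixes affine functions and acts by odd reflections on functions vanishing at both endpoints. It is $2$-periodic, and so it is bounded. We show that periodicity is essentially the only source of boundedness. Let
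\[
\Omega=\{\omega\in\R:-\omega^2\text{ is an eigenvalue of }A\}.
\]

We use the following consequence of Cohen's idempotent theorem \cite{Co} and Rosenthal's description \cite{Ro} of the discrete sets in the coset ring of $\R$; see also \cite[Section 1.3]{Ko}.
\begin{itemize}
\item[(CR)] Let $n:\R\to\Z$ be the Fourier transform of a measure on the Bohr compactification $b\R$. If $\{n\ne0\}$ has no accumulation points, it differs by a finite set from a finite union of two-sided arithmetic progressions.
\end{itemize}
The idea of producing such a measure as a weak$^*$ limit is due to Meyer \cite{Me}.

\begin{thm}\label{bounded}
A Laplace cosine family $C$ is bounded if and only if
\begin{equation}\label{dec}
C(t)=\sum_{j=1}^m\e^{i\theta_jt}Q_j(t),\qquad t\in\R,
\end{equation}
for some real $\theta_j$ and strongly continuous periodic operator functions $Q_j$. In this case $\Omega$ differs by a finite set from a finite union of arithmetic progressions.
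\end{thm}

\begin{proof}
Clearly \eqref{dec} implies boundedness. Let $C$ be bounded, so that \eqref{key} holds with $\kappa=0$.

\textbf{Step 1.} The function $\Delta=\det N$ is entire, of exponential type, and not identically zero. Let $n(\omega)$ be its order of vanishing at $i\omega$. The sets $\{n\ne0\}$ and $\Omega$ agree outside $0$. Put $\Psi=N^{-1}N'$, so that $\operatorname{tr}\Psi=\Delta'/\Delta$. Differentiating \eqref{key} in $w$ at $w=z$ gives
\begin{equation}\label{psi}
e_z\Psi(z)=\partial_ze_z+2\int_0^\infty\e^{-zt}C(t)e_z\ud t .
\end{equation}
Let $z=\epsilon+i\omega$ with $0<\epsilon\le1$. If $|\omega|\ge1$, then $|v|\le M\|e_zv\|$ for all $v\in\C^2$, as one sees by evaluating at $\frac12$ and $\frac12+\frac1{2|\omega|}$. So \eqref{psi} yields
\begin{equation}\label{psib}
\epsilon|\Psi(\epsilon+i\omega)|\le M,\qquad|\omega|\ge1 .
\end{equation}

Now multiply the two entries of \eqref{psi} by $\e^{zx}$ and $\e^{z(1-x)}$, respectively, add them, and integrate over $x\in[0,1]$. The result is
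\begin{equation}\label{trace}
\frac{\Delta'(z)}{\Delta(z)}+\frac{\sinh z}{z}\big(\Psi_{12}(z)+\Psi_{21}(z)\big)=\int\e^{-zr}\nu(\mathrm dr),
\end{equation}
where the measure $\nu$ on $[-1,\infty)$ is defined by
\[
\int g\ud\nu=-g(0)+2\int_0^\infty\!\!\int_0^1[C(t)g_{t,x}](x)\ud x\ud t,
\]
with $g_{t,x}(y)=g(t+y-x)+g(t-y+x)$. Since $C$ is bounded, the measures $\epsilon\e^{-\epsilon r}\nu(\mathrm dr)$ are bounded in norm. Viewed as measures on $b\R$, they have a weak$^*$ cluster point as $\epsilon\to0$. Let $F$ be its Fourier transform.

By \eqref{trace}, $F(\omega)=0$ whenever $n(\omega)=0$, because $\Psi$ is then holomorphic at $i\omega$. By \eqref{psib} and \eqref{trace}, $|F(\omega)-n(\omega)|\le M/|\omega|$ for $|\omega|\ge1$. Jensen's formula shows that $\Delta$ has $O(T)$ zeros in $|z|\le T$. Hence $\sum_\omega|F(\omega)-n(\omega)|^2<\infty$, and $F-n$ is the transform of a function in $L^2(b\R)$. Thus $n$ is the transform of a measure, and (CR) gives the claim on $\Omega$.

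\textbf{Step 2.} Let $u(t)=C(t)f$. If $f\in D(A)$, then $u$ and $u''$ are bounded, so $u$ is Lipschitz. By density, $u$ is uniformly continuous for every $f$. Its Carleman transform is $z(z^2-A)^{-1}f$, so its spectrum lies in $\Omega$. The convolutions of $u$ with Fej\'er kernels converge to $u$ uniformly. They are bounded and have finite spectra contained in $\Omega$, so they are trigonometric polynomials with frequencies in $\Omega$ (see \cite[Section 4.8]{ABHN}).

Cover $\Omega$ by progressions $\theta_j+(2\pi/T_j)\Z$, $j=1,\dots,m$. On the uniform closure of the polynomials just described, the limits
\[
\Pi_ju=\lim_{l\to\infty}\frac1l\sum_{k=0}^{l-1}\e^{-i\theta_jkT_j}u(\cdot+kT_j)
\]
exist and define contractions. Indeed, the averages are contractions, and on a polynomial they converge to its part with frequencies in the $j$th progression. Moreover, $\sum_j\Pi_j\prod_{k<j}(I-\Pi_k)=I$. So \eqref{dec} holds with the $T_j$-periodic functions
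\[
Q_j(t)f=\e^{-i\theta_jt}\Big[\Pi_j\prod_{k<j}(I-\Pi_k)u\Big](t).\qedhere
\]
\end{proof}

\section{Asymptotic behavior of the moments-preserving families}\label{s4}

Fix $\beta>0$ and put $\gamma=\min(\beta,1)$. Let $C_\beta$ be the Laplace cosine family preserving $F_0$ and $F_\beta$, and let $A$ be its generator. We use the variable $y=x-\frac12$, and write $\nu_n=(2n+1)\pi$. Our plan is to show that $C_\beta$ is similar to a family of Fourier multipliers. These are then estimated by the Carlson--Beurling inequality and van der Corput's lemma, a combination familiar from the stability theory of difference schemes \cite{BTW}.

\begin{lem}\label{eig}
There are odd real functions $r,\varepsilon\in C^2(\R)$ with the following properties.
\begin{itemize}
\item[(a)] As $\xi\to+\infty$, $r^{(j)}(\xi)$ and $\varepsilon^{(j)}(\xi)$ are $O(\xi^{-\gamma-j})$ for $j=0,1,2$, and $\varepsilon''(\xi)\asymp\xi^{-\gamma-2}$.
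\item[(b)] The numbers $\omega_n=\nu_n-\varepsilon(\nu_n)$ satisfy $\omega_0=0$ and $2\pi n<\omega_n<2\pi(n+1)$ for $n\ge1$.
\item[(c)] The functions $1$ and $y$ lie in the kernel of $A$. For $n\ge1$,
\[
\cos2\pi ny-r(2\pi n)\sin2\pi ny\quad\text{and}\quad\sin\omega_ny
\]
are eigenfunctions of $A$, with eigenvalues $-(2\pi n)^2$ and $-\omega_n^2$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{domain}, affine functions lie in the kernel. For $\omega>0$, a solution of $f''=-\omega^2f$ belongs to $D(A)$ exactly when $F_0f=F_\beta f=0$. Let $S(\omega)=\int_0^1\beta x^{\beta-1}\e^{i\omega x}\ud x$. Then $|S(\omega)|<1$, and integration by parts gives
\begin{equation}\label{Fb}
i\omega F_\beta(\e^{i\omega y})=\e^{i\omega/2}-\e^{-i\omega/2}S(\omega).
\end{equation}
Moving the path of integration to the vertical half-lines above $0$ and $1$, we find $S=a+\e^{i\omega}b$, where
\[
a(\omega)=\Gamma(\beta+1)\e^{i\pi\beta/2}\omega^{-\beta},\qquad b(\omega)=-i\beta\int_0^\infty(1+iu)^{\beta-1}\e^{-\omega u}\ud u .
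\]
Differentiation under the integral sign shows that $(b+i\beta/\omega)^{(j)}=O(\omega^{-2-j})$ for every $j$.

At $\omega=2\pi n$, $n\ge1$, the functional $F_0$ vanishes on $\cos\omega y$ and $\sin\omega y$. By \eqref{Fb}, the first function in (c) is an eigenfunction provided that $r=\Im S/(1-\Re S)$ at $2\pi n$. We set $r=\Im(a+b)/(1-\Re(a+b))$ for large arguments, and extend it to an odd $C^2$ function taking the finitely many remaining prescribed values.

Next, $F_0(\sin\omega y)=0$ for all $\omega$, while
\[
-\omega F_\beta(\sin\omega y)=\cos\frac\omega2-\Re(\e^{-i\omega/2}S)=\Re\big[\e^{i\omega/2}(1-\bar a-b)\big].
\]
This has the sign $(-1)^n$ at $2\pi n$, so it has a zero in $(2\pi n,2\pi(n+1))$ for each $n\ge1$. For large $\omega$, put $\theta=\Im\log(1-\bar a-b)$. The expression above vanishes when $\omega+2\theta(\omega)=\nu_n$. The formulas for $a$ and $b$ give
\[
(\theta-c\omega^{-\gamma})^{(j)}=o(\omega^{-\gamma-j}),\qquad j=0,1,2,
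\]
where $c=\Gamma(\beta+1)\sin\frac{\pi\beta}2$ for $\beta<1$, $c=2$ for $\beta=1$, and $c=\beta$ for $\beta>1$. In each case $c>0$.

For large $\xi$, let $\omega(\xi)$ solve $\omega+2\theta(\omega)=\xi$, and put $\varepsilon(\xi)=2\theta(\omega(\xi))$. Then $\omega'\to1$, $\varepsilon'=2\theta'(\omega)\omega'$ and $\varepsilon''=2\theta''(\omega)(\omega')^3$, which gives (a). Finally, extend $\varepsilon$ to an odd $C^2$ function so that $\omega_0=0$ and the finitely many remaining $\omega_n$ are zeros found above.
\end{proof}

For a function $m$ on $\R$, let $m(D)$ be the operator on $C(\R/2\Z)$ that multiplies $\e^{i\pi ky}$ by $m(\pi k)$, $k\in\Z$.

\begin{lem}\label{mult}
Let $m\in C^1(\R)$ be real, with $|m^{(j)}(\xi)|\le M(1+|\xi|)^{-\gamma-j}$ for $j=0,1$. Then $m(D)$ is compact, and $\|\e^{itm(D)}\|\le M(1+|t|)^{1/(2+2\gamma)}$.
\end{lem}

\begin{proof}
Let $d=(d_k)$ be finitely supported, and let $d'_k=d_{k+1}-d_k$. By the Schwarz inequality and Parseval's identity, the integrals of $|\sum d_k\e^{i\pi ky}|$ over $|y|\le\min(h,1)$ and over $h<|y|\le1$ are at most $Mh^{1/2}\|d\|_2$ and $Mh^{-1/2}\|d'\|_2$. Optimizing in $h>0$, we see that the multiplier $d$ has norm at most $M(\|d\|_2\|d'\|_2)^{1/2}$.

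Take a smooth partition of unity $\chi_L$, $L=1,2,4,\dots$, with $\chi_L$ supported where $1+|\xi|\asymp L$ and with $|\chi_L'|\le M/L$. For $d_k=(\chi_Lm)(\pi k)$ we have $\|d\|_2\le ML^{1/2-\gamma}$ and $\|d'\|_2\le ML^{-1/2-\gamma}$. So $m(D)$ is a sum of finite rank operators with norms $O(L^{-\gamma})$, and is compact. For $d_k=(\chi_L(\e^{itm}-1))(\pi k)$ we have
\[
\|d\|_2\le ML^{1/2},\qquad\|d'\|_2\le M\min(L^{1/2},|t|L^{-1/2-\gamma}).
\]
Hence $\|\e^{itm(D)}-I\|\le M\sum_L\min(L,|t|L^{-\gamma})^{1/2}$. Splitting this sum at $L=|t|^{1/(1+\gamma)}$ gives two geometric series and the required bound.
\end{proof}

Let $X_{\rm e}$ be the space of even $1$-periodic continuous functions of $y$, and $X_{\rm o}$ the space of odd continuous functions with $q(y+1)=-q(y)$. They are the closed spans in $C(\R/2\Z)$ of the functions $\cos2\pi ny$ and $\sin\nu_ny$, $n\ge0$, respectively. Restriction to $|y|\le\frac12$ is an isomorphism of $X_{\rm e}\oplus X_{\rm o}$ onto $C[0,1]$.

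\begin{prop}\label{sim}
There is an isomorphism $T:X_{\rm e}\oplus X_{\rm o}\to C[0,1]$, taking $X_{\rm o}$ into the odd functions of $y$, such that $T^{-1}C_\beta(t)T$ multiplies $\cos2\pi ny$ by $\cos2\pi nt$ and $\sin\nu_ny$ by $\cos\omega_nt$, for all $n\ge0$.
\end{prop}

\begin{proof}
We use a power series device of Duffin and Eachus \cite{DE}. For $p\in X_{\rm e}$, $q\in X_{\rm o}$ and $|y|\le\frac12$, put
\[
T(p+q)(y)=p(y)+i[r(D)p](y)+q_0y+\sum_{k\ge0}\frac{(-iy)^k}{k!}[\varepsilon(D)^kq](y),
\]
where $q_0$ is the coefficient of $\sin\pi y$ in $q$. By Lemma \ref{mult}, the series converges in operator norm, and $T$ is a compact perturbation of the restriction map. So $T$ is Fredholm of index $0$.

The operator $T$ maps $1$ to $1$ and $\sin\pi y$ to $y$. For $n\ge1$, it maps $\cos2\pi ny$ and $\sin\nu_ny$ to the two eigenfunctions in Lemma \ref{eig}(c). Their eigenvalues are non-zero and pairwise distinct. Consequently, the Riesz projection of $A$ at one of these eigenvalues maps $T(p+q)$ to the eigenfunction multiplied by the corresponding Fourier coefficient of $p+q$. This is clear for trigonometric polynomials, and follows in general by density. In the same way, the projection at $0$ maps $T(p+q)$ to $p_0+q_0y$, where $p_0$ is the mean of $p$. Thus $T$ is injective, and hence an isomorphism. It remains to note that $C_\beta(t)f=(\cos\omega t)f$ whenever $Af=-\omega^2f$.
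\end{proof}

\begin{thm}\label{growth}
For every $\beta>0$, with $\gamma=\min(\beta,1)$,
\[
\|C_\beta(t)\|\asymp(1+|t|)^{1/(2+2\gamma)},\qquad t\in\R .
\]
The same holds for the restriction of $C_\beta(t)$ to the functions that are odd about $\frac12$.
\end{thm}

\begin{proof}
On $X_{\rm e}$, the operator $T^{-1}C_\beta(t)T$ is the contraction $C_\R(t)$. On $X_{\rm o}$ it equals
\[
C_{\rm o}(t)=\tfrac12\big(\e^{itD}\e^{-it\varepsilon(D)}+\e^{-itD}\e^{it\varepsilon(D)}\big),
\]
where $\e^{\pm itD}$ are translations. Lemma \ref{mult} gives the upper bound.

Since $C_\beta(t)y=y$ and $C_\beta$ is even in $t$, it suffices to prove the lower bound for $C_{\rm o}(t)$ and large $t>0$. Let $L=\lfloor t^{1/(1+\gamma)}\rfloor$. Van der Corput's estimate \cite[Theorem 2.2]{GrK} says that if $h$ is a real $C^2$ function with $|h''|\asymp\lambda$ on $[L,2L]$, then
\[
\Big|\sum_{L<n\le2L}\e^{ih(n)}\Big|\le M(L\lambda^{1/2}+\lambda^{-1/2}).
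\]
Regard $t\omega_n$ as a function of a real variable $n\in[L,2L]$. By Lemma \ref{eig}(a), the modulus of its second derivative is comparable with $tL^{-\gamma-2}\asymp1/L$. Therefore
\begin{equation}\label{vdc}
\sup_{\xi\in\R}\Big|\sum_{L<n\le2L}\e^{i(j\omega_nt+\xi n)}\Big|\le ML^{1/2},\qquad j=1,2 .
\end{equation}
Consider
\[
q(y)=\sum_{L<n\le2L}(-1)^n\cos(\omega_nt)\sin\nu_ny .
\]
By \eqref{vdc} with $j=1$, $\|q\|\le ML^{1/2}$. Since $\sin(\nu_n/2)=(-1)^n$, \eqref{vdc} with $j=2$ gives
\[
[C_{\rm o}(t)q](\tfrac12)=\sum_{L<n\le2L}\cos^2\omega_nt=\tfrac12L+O(L^{1/2}).
\]
Hence $\|C_{\rm o}(t)\|\ge L^{1/2}/M$ for all large $t$.
\end{proof}

For $\beta=1$ this answers the question raised in \cite{BM}. The growth is a feature of the wave equation in the supremum norm. By \cite[Section 4]{BM}, the related semigroup in $C[0,1]$ converges in norm, and the corresponding generator in $L^2(0,1)$ is self-adjoint and non-positive, so that the cosine family there consists of contractions.

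\begin{thebibliography}{99}

\bibitem{ABHN} W. Arendt, C. J. K. Batty, M. Hieber and F. Neubrander, \emph{Vector-valued Laplace Transforms and Cauchy Problems}, 2nd ed., Birkh\"auser, 2011.

\bibitem{Bo} A. Bobrowski, Generation of cosine families via Lord Kelvin's method of images, \emph{J. Evol. Equ.} 10 (2010), 663--675.

\bibitem{BG} A. Bobrowski and A. Gregosiewicz, A general theorem on generation of moments-preserving cosine families by Laplace operators in $C[0,1]$, \emph{Semigroup Forum} 88 (2014), 689--701.

\bibitem{BGM} A. Bobrowski, A. Gregosiewicz and M. Murat, Functionals-preserving cosine families generated by Laplace operators in $C[0,1]$, \emph{Discrete Contin. Dyn. Syst. Ser. B} 20 (2015), 1877--1895.

\bibitem{BM} A. Bobrowski and D. Mugnolo, On moments-preserving cosine families and semigroups in $C[0,1]$, \emph{J. Evol. Equ.} 13 (2013), 715--735; arXiv:1212.4416.

\bibitem{BTW} P. Brenner, V. Thom\'ee and L. B. Wahlbin, \emph{Besov Spaces and Applications to Difference Methods for Initial Value Problems}, Lecture Notes in Math. 434, Springer, 1975.

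\bibitem{Can} J. R. Cannon, The solution of the heat equation subject to the specification of energy, \emph{Quart. Appl. Math.} 21 (1963), 155--160.

\bibitem{Co} P. J. Cohen, On a conjecture of Littlewood and idempotent measures, \emph{Amer. J. Math.} 82 (1960), 191--212.

\bibitem{DT} R. G. Douglas and J. L. Taylor, Wiener--Hopf operators with measure kernels, in \emph{Hilbert Space Operators and Operator Algebras} (Tihany, 1970), North-Holland, 1972, 135--141.

\bibitem{DE} R. J. Duffin and J. J. Eachus, Some notes on an expansion theorem of Paley and Wiener, \emph{Bull. Amer. Math. Soc.} 48 (1942), 850--855.

\bibitem{EK} K.-J. Engel and M. Kramar Fijav\v z, Waves and diffusion on metric graphs with general vertex conditions, arXiv:1712.03030.

\bibitem{GK} I. C. Gohberg and M. G. Krein, Systems of integral equations on a half line with kernels depending on the difference of arguments, \emph{Amer. Math. Soc. Transl.} (2) 14 (1960), 217--287.

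\bibitem{GrK} S. W. Graham and G. Kolesnik, \emph{Van der Corput's Method of Exponential Sums}, Cambridge University Press, 1991.

\bibitem{Ko} M. N. Kolountzakis, The study of translational tiling with Fourier analysis, arXiv:math/0304005.

\bibitem{Me} Y. Meyer, \emph{Nombres de Pisot, nombres de Salem et analyse harmonique}, Lecture Notes in Math. 117, Springer, 1970.

\bibitem{MN} D. Mugnolo and S. Nicaise, Well-posedness and spectral properties of heat and wave equations with non-local conditions, arXiv:1112.0415.

\bibitem{Ro} H. P. Rosenthal, Projections onto translation-invariant subspaces of $L^p(G)$, \emph{Mem. Amer. Math. Soc.} 63 (1966).

\bibitem{Ta} J. L. Taylor, The cohomology of the spectrum of a measure algebra, \emph{Acta Math.} 126 (1971), 195--225.

\end{thebibliography}
\end{document}
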